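\documentclass[10pt]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\epf}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{A complete non-singular cosmic evolution from a single $f(R)$ Lagrangian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper concerns complete cosmic histories in metric $f(R)$ gravity with ordinary matter. It is proved that the Lagrangian $f\propto R-2\Lambda+R^2/6M^2$, with dust and radiation, has geodesically complete solutions which leave an Einstein static universe of finite curvature in the infinite past, inflate, pass through a matter-like era and tend to de Sitter space. Each static state in an explicit range, reaching about $44\%$ dust, gives arbitrarily many e-folds. For a small dust fraction $\Omega$ there is also a solution which expands from the start, with $3/\Omega+O(\ln\Omega^{-1})$ e-folds. When the usual decay term for the scalaron is added, the late evolution follows the $\Lambda$CDM law, radiation era included, with a controlled error. The static states are neutrally stable against inhomogeneous adiabatic perturbations. It is also shown that the inhomogeneous FLRW-type metrics proposed earlier for this purpose cannot be emergent under the null energy condition if the gravitational coupling is positive and bounded.
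\end{abstract}

\maketitle

\section{Introduction}

Observations point to two periods of accelerated expansion, separated by radiation and matter eras. In $f(R)$ gravity the early period arises without an added scalar field \cite{Star,DFT}, and Lagrangians covering both periods have been studied since \cite{NO}. Appleby, Battye and Starobinsky \cite{ABS} gave such a model that is free of ghosts and tachyons, and its reheating was followed numerically in \cite{ABS,MN}. These histories begin during inflation and leave the initial singularity open.

An emergent universe avoids the singularity by tending to a static state in the infinite past \cite{EM}. Harrison's exact solution \cite{Har} has this property but never stops inflating. Ellis, Murugan and Tsagas \cite{EMT} obtained an exit with a potential modelled on $R+R^2$ gravity. Their static state lies at an infinite value of the field, which in $f(R)$ theory means infinite curvature. Other constructions use the trace anomaly \cite{Muk} or a Brans--Dicke theory \cite{dC}. Static solutions of $f(R)$ gravity and their linear stability are well understood \cite{BO,BHL,SB}. Their nonlinear fate has been studied for $f=R^n$ \cite{GGD}, while the analysis of closed $R+R^2$ models in \cite{Mir} is local. Recently Easson \cite{Eas} constructed a complete bouncing and inflating universe in Einstein gravity, by gluing a reconstructed potential to a plateau and integrating numerically. Reheating is assumed there.

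Das, Dutta and Chakraborty \cite{DDC} proposed that $f(R)$ gravity can describe the whole history. They found an emergent phase in an inhomogeneous metric. Separately, in the homogeneous case, they joined three expressions for $df/dR$ continuously at two transition times. They did not obtain one Lagrangian, or one solution, containing all the phases.

The present work obtains both, with proofs (Theorem \ref{main}). To our knowledge this is the first proof that an $f(R)$ theory with ordinary matter connects a regular static state to inflation, a decelerating era and late acceleration. No function is reconstructed. The mechanism is that dust holds the scalaron at rest at a finite point of the inflationary plateau. The main new step is a shooting argument on the unstable manifold of this state (Theorem \ref{shoot}), which needs no small parameter and applies to a class of Lagrangians.

Section II gives the equations and disposes of the inhomogeneous metrics. Emergent solutions are constructed in section III, and particle creation is introduced in section IV. Section V proves the complete evolution. Section VI treats viability and perturbations, and section VII is a short discussion.

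\section{Basic equations and the inhomogeneous FLRW-type model}

With $8\pi G=1$ and $F=df/dR$, the field equations are
\begin{equation}
FR_{\mu\nu}-\tfrac12 fg_{\mu\nu}-\nabla_\mu\nabla_\nu F+g_{\mu\nu}\Box F=T_{\mu\nu}.\label{fe}
\end{equation}
For $F>0$ write $F=e^{2\beta\phi}$ with $\beta=1/\sqrt6$. When $f_{RR}>0$, equation (\ref{fe}) is equivalent to Einstein's equations for $\tilde g=Fg$, with matter source $T_{\mu\nu}/F$ and a canonical field $\phi$, the scalaron \cite{DFT}. Its potential satisfies
\begin{equation}
V=\frac{RF-f}{2F^2},\qquad V_\phi=\frac{\beta D}{F^2},\qquad D\equiv 2f-RF.\label{V}
\end{equation}

The metrics used in \cite{DDC} are
\begin{equation}
ds^2=-dt^2+a^2(t)\left[\frac{dr^2}{1-Kr^2-d_0/r}+r^2d\Omega_2^2\right].\label{met}
\end{equation}
Their scalar curvature, and hence $F$, depends on $t$ alone. We let $r$ cover the whole interval on which $1-Kr^2-d_0/r>0$, and put $H=a_t/a$.

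\begin{proposition}\label{rigid}
Let (\ref{met}) solve (\ref{fe}) with $\inf F>0$ and with matter obeying the null energy condition. If $a\to a_0>0$ as $t\to-\infty$ and $a$ is unbounded in the future, then $d_0=0$ and $K>0$.
\end{proposition}

\pf Put $A=a\sqrt F$ and $d\eta=dt/a$. Let $n$ be a unit vector of the 3-metric in brackets, and let $k=\partial_\eta+n$. The null projection of (\ref{fe}) is
\[
{}^{(3)}\!{\rm Ric}(n,n)+2A\,\frac{d^2A^{-1}}{d\eta^2}=\Big(\frac{d\phi}{d\eta}\Big)^2+\frac{T(k,k)}{F}\ge0 .
\]
The radial and tangential eigenvalues of ${}^{(3)}\!{\rm Ric}$ are $2K-d_0/r^3$ and $2K+d_0/2r^3$. If $d_0<0$, the second is negative at small $r$. If $d_0>0$, the function $1-Kr^2-d_0/r$ vanishes at the inner end of the interval. It therefore has a positive derivative somewhere, and there the first eigenvalue is negative. If $d_0=0$ and $K\le0$, neither is positive.

In all these cases $1/A$ is convex in $\eta$. It is also bounded as $\eta\to-\infty$, so it is nondecreasing. Then $a=A/\sqrt F$ is bounded in the future, a contradiction.\epf

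This is a focusing argument of the usual kind; see \cite{BE} for flat and open models in Einstein gravity. The emergent solution of \cite{DDC} has $\rho\propto a^{-3}$ and $p_r=-2p_t\propto d_0/(a^5H^2r^3)$. Although $\rho+p_r+2p_t>0$, one of $\rho+p_r$ and $\rho+p_t$ tends to $-\infty$ as $H\to0$. Its matter is therefore exotic.

From now on $d_0=0$ and $K=1$, space is the full 3-sphere, and the matter consists of dust and radiation, $\rho_m=c_m/a^3$ and $\rho_r=c_r/a^4$. A dot denotes $d/d\tau$, where $d\tau=\sqrt F\,dt$. Define
\[
A=a\sqrt F,\qquad h=\frac{\dot A}{A},\qquad \mu=\frac{\rho_m}{F^2}=\frac{c_m}{A^3\sqrt F},\qquad \sigma=\frac{\rho_r}{F^2}=\frac{c_r}{A^4}.
\]
Where $D>0$, put also $Z=\rho_m/D$ and $\gamma=d\ln D/d\ln F$. The field equations become
\begin{align}
3h^2+3A^{-2}&=\tfrac12\dot\phi^2+V+\mu+\sigma,\label{con}\\
\dot h&=A^{-2}-\tfrac12\dot\phi^2-\tfrac12\mu-\tfrac23\sigma,\label{ray}\\
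\ddot\phi+3h\dot\phi&=\beta\mu-V_\phi=V_\phi(Z-1).\label{kg}
\end{align}
The sum of the first two gives
\begin{equation}
\frac{1}{3A^3}\frac{d^2A^3}{d\tau^2}=\dot h+3h^2=V+\tfrac12\mu+\tfrac13\sigma-2A^{-2}.\label{vol}
\end{equation}
We regard (\ref{kg}) and (\ref{vol}) as a four-dimensional dynamical system. Along it, $A^6$ times the difference of the two sides of (\ref{con}) is constant. Hence any orbit which tends to a static solution satisfies the constraint. We shall also use
\begin{gather}
\dot Z/Z=-3h+(3-2\gamma)\beta\dot\phi,\label{Z}\\
H=\sqrt F\,(h-\beta\dot\phi),\qquad a_{tt}/a=F\,(h^2+\dot h-\beta h\dot\phi-\beta\ddot\phi).\label{jor}
\end{gather}
The letters $C$ and $c$ denote positive constants which may change from line to line.

\section{Static solutions and emergent scenario}

Take $R_0>0$, and suppose that $s\equiv3D_0/(R_0F_0)$ lies in $(0,1)$. Then (\ref{con})--(\ref{kg}) have the static solution
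\begin{equation}
a_0^2=\frac{6}{R_0},\qquad \rho_m=\frac{2sF_0}{a_0^2},\qquad \rho_r=\frac{3(1-s)F_0}{2a_0^2}.\label{stat}
\end{equation}
Its dust fraction is $\Omega=\rho_m/(\rho_m+\rho_r)=4s/(3+s)$. The following theorem shows that from this one state the scalaron can be brought to rest at any greater height, in a universe that is then expanding.

\begin{theorem}\label{shoot}
Let $f$ be smooth, with $F>0$ and $f_{RR}>0$ on a neighbourhood of $[R_0,\infty)$, and $F\to\infty$ as $R\to\infty$. Suppose that $0<s\le\frac12$, and that $D>0$ and $1\le\gamma<\frac32$ for $R\ge R_0$. Then for every $F_1>F_0$ there is a solution on an interval $(-\infty,\tau_1]$, with $F>F_0/2$, which tends to (\ref{stat}) as $\tau\to-\infty$ and satisfies
\[
F=F_1,\qquad \dot\phi=0,\qquad h>0,\qquad Z<1\qquad\text{at }\tau_1 .
\]
\end{theorem}

\pf Rescale $f$, the densities and the unit of length so that $a_0=F_0=1$. Then $c_m=D_0=2s$, $c_r=\frac32(1-s)$ and $V_0=\frac12(3-s)$. For $F>1$, the hypothesis on $\gamma$ and the relation $dV/dF=D/2F^3$ give
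\begin{equation}
2sF\le D<2sF^{3/2},\qquad Z>A^{-3},\qquad V\ge V_0+s(1-1/F).\label{bds}
\end{equation}

{\it Step 1: the initial data.} With $\xi=\ln A$ and $\chi=\ln F$, the linearized system is
\[
\ddot\xi=(2-s)\xi+\tfrac s2\chi,\qquad \ddot\chi=-2s\xi+\nu\chi,\qquad \nu=s(1-\tfrac23\gamma_0)\in(0,\tfrac s3].
\]
The squared exponents are the roots of $(x-2+s)(x-\nu)+s^2$. This polynomial is positive at $x=\nu$ and at $x=2-s$. At $x=2-\frac32s$ it equals $-\frac s2(2-\frac72s-\nu)<0$. The exponents are therefore $\pm\lambda_-$ and $\pm\lambda_+$, with $0<\lambda_-<\lambda_+$. The modes have $\xi=-k_\pm\chi$, where
\[
k_\pm=\frac{s}{2(2-s-\lambda_\pm^2)},\qquad 0<k_-<1<k_+ .
\]
So there is a two-dimensional unstable manifold. It contains an invariant \emph{fast curve} tangent to the $\lambda_+$ mode \cite{HPS}. Since $\lambda_-\ne\lambda_+$, the pair $(\chi,\dot\chi)$ gives local coordinates on the manifold.

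Fix a small $\epsilon\in(0,\ln F_1)$. Let $S$ be the segment $\chi=\epsilon$ running from $\dot\chi=0$ (excluded) to the fast curve (included). Split $\epsilon=x_-+x_+$ into the amplitudes of the two modes. Up to $O(\epsilon^2)$, we have $\xi\le-k_-\epsilon$ where $x_+\ge0$. Where $x_+\le0$ we have, to the same accuracy,
\[
h-\lambda_+\xi=(\lambda_+-\lambda_-)k_-x_-\ge(\lambda_+-\lambda_-)k_-\epsilon .
\]
Thus at every point of $S$,
\begin{equation}
A\ge1\ \Longrightarrow\ h>0.\label{imp}
\end{equation}
Call the forward orbit of a point of $S$ \emph{rising} as long as $\dot\phi>0$, and say that it \emph{turns} if $\dot\phi$ reaches zero.

{\it Step 2: (\ref{imp}) persists up to and including the turn.} Let $F>1$ and $x=1/A\le1$. We have $1-1/F>x^3(1-F^{-1/2})$. By (\ref{bds}), the right side of (\ref{vol}) then exceeds
\[
\tfrac12(3-s)+sx^3+\tfrac12(1-s)x^4-2x^2 .
\]
This polynomial vanishes at $x=1$, and its derivative is at most $(s-2)x<0$ on $(0,1]$. Hence $d^2A^3/d\tau^2>0$ whenever $A\ge1$. An orbit can therefore reach $A=1$ from below only with $h>0$, and $h$ stays positive once $A\ge1$.

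{\it Step 3: at a turn, $h>0$ and $Z<1$.} At a turn $\ddot\phi\le0$, so $Z\le1$. Then $A>1$ by (\ref{bds}), $h>0$ by Step 2, and $\dot Z<0$ by (\ref{Z}). If $Z=1$ there, then $Z>1$ just before. By (\ref{kg}) the positive quantity $A^3\dot\phi$ would be increasing, and it could not reach zero. So $Z<1$ and $\ddot\phi<0$. In particular, turning is an open condition on $S$, and the value of $F$ at the turn is continuous.

{\it Step 4: if an orbit never turns, $F$ is unbounded on it.} Suppose that $F$ is bounded. Assume first that $A\ge1$ at some time. Then $h>0$ afterwards, the right side of (\ref{con}) decreases, and the orbit exists for all later $\tau$. By convexity $A\to\infty$, so $Z\to0$. Eventually $\ddot\phi\le-V_\phi/2\le-c$, which forces a turn.

Assume instead that $A<1$ always. Then $Z>1$, so $A^3\dot\phi$ increases and $\dot\phi\ge c/A^3$. The constraint gives $3h^2\le\frac12\dot\phi^2+CA^{-4}\le C\dot\phi^2$. Thus $d\ln A/d\phi$ is bounded, and $A$ is bounded away from zero. The derivative of $A^3\dot\phi$ is then bounded, so the orbit exists for all later $\tau$. Now $\dot\phi\ge c$ contradicts the boundedness of $F$.

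{\it Step 5: the fast curve never turns.} Put $y=aF$ and $Y=\dot y/y=h+\beta\dot\phi$. As $\ln y=\xi+\chi/2$ and $k_+>1$, this orbit starts with $y<1$ and $Y<0$. While $\dot\phi>0$ and $Y<0$ we have $a<A<y<1$. Hence $Z>1$, and $\dot\phi$ cannot reach zero.

Suppose that $Y$ reaches zero. At that time (\ref{ray}), (\ref{kg}) and (\ref{bds}) give
\begin{align*}
-A^4\dot Y&=1-s+\tfrac23sa-ay+\tfrac16a^4D\\
&\ge1-s+\tfrac23sa-y\,(a-\tfrac13sa^3)\\
&\ge(1-a)\big[1-s-\tfrac13sa(1+a)\big]>0 .
\end{align*}
So $\dot Y<0$, which is impossible at a first zero reached from below.

{\it Step 6: shooting.} Consider the points of $S$ whose orbits exceed $F_1$ while rising, and those whose orbits turn at some $F<F_1$. The two sets are disjoint, and both are open, the second by Step 3. The first contains the end on the fast curve, by Steps 4 and 5. The second contains the points near $\dot\chi=0$, because $\ddot\chi=-\lambda_-\lambda_+\epsilon+O(\epsilon^2)<0$ at that end.

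Since $S$ is connected, some point lies in neither set. Its orbit has $F\le F_1$ while rising. By Step 4 it turns, and it must do so at $F=F_1$. Step 3 gives the remaining inequalities.\epf

We now choose
\begin{equation}
f(R)=\Big(1+\frac{4\Lambda}{3M^2}\Big)^{-1}\Big(R-2\Lambda+\frac{R^2}{6M^2}\Big).\label{f}
\end{equation}
The prefactor only sets $F=1$ in the final de Sitter state. Take the unit of time so that $M=1$, and assume $0<\Lambda\le\frac1{10}$. Then
\begin{equation}
F=\frac{R+3}{3+4\Lambda},\quad D=3(F-1),\quad \gamma=\frac F{F-1},\quad V=\Lambda+v,\quad v=\tfrac34\Big(1-\frac1F\Big)^2 .
\end{equation}
Write $V_\infty=3h_\infty^2=\frac34+\Lambda$. For every $F_0\ge8$ we have $s\le3/F_0\le\frac38$, so Theorem \ref{shoot} applies. As $\Lambda\to0$ the dust fraction is $4/(F_0+1)$, which covers $(0,\frac49]$.

In this range $1<A_0^2<3$, and $c_m=2s\sqrt{F_0}A_0$ and $c_r=\frac32(1-s)A_0^2$ are uniformly bounded. So there is a numerical constant $A_*>1$ such that $3A^{-2}+\mu+\sigma\le\frac1{100}$ whenever $A\ge A_*$ and $F\ge1$. Put $u=-\dot\phi$. Section V shows that inflation follows once, at some time $\tau_1$,
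\begin{equation}
F=F_1>4,\qquad h>0,\qquad A\ge A_*,\qquad 0\le u\le V_\phi,\qquad Z<1.\label{entry}
\end{equation}
Two types of emergent solution reach such a state.\medskip

$\bullet$ {\bf Type I: any $F_0\ge8$.} Take the solution of Theorem \ref{shoot}, in which the curvature rises before it falls. At $\tau_1$, the inequality $Z<1$ reads
\[
A^3>A_0^3\Big(\frac{F_1}{F_0}\Big)^{3/2}\frac{F_0-1}{F_1-1}>\frac78\Big(\frac{F_1}{F_0}\Big)^{1/2}.
\]
Hence (\ref{entry}) holds for every $F_1\ge CF_0$.\medskip

$\bullet$ {\bf Type II: large $F_0$, expanding from the start.} Take the other half of the fast curve. Put $z=1/F_0$ and $\phi=\phi_0+z\psi$. In the variables $(A,h,\psi,\dot\psi)$, the system (\ref{kg}), (\ref{vol}) is smooth in $(z,\Lambda)$ up to $z=0$ and $\Lambda=0$. At $z=0$ it has $V=V_\infty$, $\mu=0$, $A_0^{-2}=2h_\infty^2$ and
\[
\ddot\psi+3h\dot\psi=-3\beta\,(1-A_0^3/A^3).
\]
Its exponents are $\pm2h_\infty,0,0$. Its expanding fast curve is Harrison's solution \cite{Har}, accompanied by $\psi$:
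\[
A^2=A_0^2(1+e^{2h_\infty\tau}),\qquad U\equiv-\frac{\dot\psi}{3\beta}=\frac1{A^3}\int_{-\infty}^\tau(A^3-A_0^3)\,d\tau' .
\]
Here $h>0$, $U>0$, and $U\to1/(3h_\infty)\le\frac23$ as $\tau\to\infty$. Fix $\tau_1$ so that $A>A_*$ and $U<\frac34$ there for all $\Lambda\in[0,\frac1{10}]$.

The largest exponent is simple, positive and separated from the others. The local fast curve therefore depends continuously on the parameters in the $C^1$ sense \cite{HPS}. As $z\to0$ we have $u/V_\phi\to U$ and $Z\to A_0^3/A^3$ at $\tau_1$. Hence (\ref{entry}) holds for $F_0\ge C$, with $F_1=F_0+O(1)$.

Moreover $h$ and $u$ are positive on all of $(-\infty,\tau_1]$. Near the static point this follows from the tangent direction, and on the remaining compact arc from continuity. So $H>0$ there.

\section{Particle creation by the scalaron}

Inflation dilutes the primordial matter, so a hot era requires particle creation. We use the standard friction model \cite{ASTW}, with a fraction $\theta\in(0,\frac12]$ of the decay energy going into dust. The decay is switched off for $F\ge2$, where $V_{\phi\phi}\le0$. Let $\vartheta(F)\in[0,1]$ be smooth, with $\vartheta=1$ for $F\le\frac32$ and $\vartheta=0$ for $F\ge2$. For a rate $0\le\Gamma\le1$, keep (\ref{con}) and (\ref{ray}) and take
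\begin{align}
\ddot\phi+(3h+\Gamma\vartheta)\dot\phi+V_\phi&=\beta\mu,\label{kg2}\\
\dot\mu+(3h+\beta\dot\phi)\mu&=\theta\,\Gamma\vartheta\dot\phi^2,\label{mu}\\
\dot\sigma+4h\sigma&=(1-\theta)\,\Gamma\vartheta\dot\phi^2.\label{sig}
\end{align}
For $\Gamma=0$ these are exactly the field equations (\ref{fe}). For $\Gamma>0$ they are a phenomenological extension, which leaves section III unchanged. In either case $\mu$ and $\sigma$ stay positive, and
\begin{equation}
E\equiv\tfrac12\dot\phi^2+v+\mu+\sigma\qquad\text{obeys}\qquad \dot E=-3h\big(\dot\phi^2+\mu+\tfrac43\sigma\big).\label{E}
\end{equation}

\section{Continuous cosmic evolution: the complete scenario}

\begin{theorem}\label{main}
There is a numerical constant $C_0$ with the following property. In the theory (\ref{f}), with the parameter ranges above, take a solution of type I with $F_0\ge8$ and $F_1\ge C_0(F_0+\ln\Lambda^{-1})$, or of type II with $F_0\ge C_0\ln\Lambda^{-1}$.

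(a) The solution exists for all $t\in\mathbb R$ and tends to (\ref{stat}) as $t\to-\infty$. The curvature is bounded, $F$ is bounded and exceeds $\frac12$, and the space-time is geodesically complete.

(b) While $F$ falls from $F_1$ to $4$ we have $H>0$ and $a_{tt}>0$, and $\ln a$ grows by
\[
N=(\tfrac34+\Lambda)F_1+O(\ln F_1).
\]
For type II, $H>0$ at all earlier times as well, and $N=3/\Omega+O(\ln\Omega^{-1})$.

(c) As $t\to\infty$, $F\to1$, $H\to\sqrt{\Lambda/3}$ and $a_{tt}/a\to\Lambda/3$.

(d) There is $\delta_0>0$, depending only on $\Gamma$, such that the following holds if $\sqrt\Lambda\le\delta\le\delta_0$. Let the subscript $\delta$ mark the time after inflation at which $E=\delta^2$, and put $x=a_\delta/a$. At all later times $F=1+O(\delta)$. If $\Gamma=0$, then
\begin{equation}
3h^2=(\Lambda+\delta^2x^3)\,(1+O(\delta)).\label{cold}
\end{equation}
If $\Gamma>0$, then
\begin{align}
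3H^2&=(\Lambda+\mu_\delta x^3+\sigma_\delta x^4)\,(1+O(\delta)),\label{hot}\\
a_{tt}/a&=\tfrac13\Lambda-\tfrac16\mu_\delta x^3-\tfrac13\sigma_\delta x^4+O(\delta H^2),\label{hot2}
\end{align}
where $\mu_\delta+\sigma_\delta=\delta^2(1+O(\delta))$ and $c\,\theta\delta^2\le\mu_\delta\le C(\theta+\Lambda^2)$. The constants in (d) depend only on $\Gamma$.
\end{theorem}

We prove this era by era, starting from (\ref{entry}).\medskip

{\bf Inflationary era.} For $F\ge4$ we have $\gamma\le\frac43$, and $V_\phi=3\beta(F-1)/F^2\le9\beta/16$ grows as $F$ falls. As long as $F\ge4$ and the last four conditions in (\ref{entry}) hold, we have $v\ge\frac{27}{64}$ and $u^2\le\frac{27}{512}$. So (\ref{con}) gives $\frac13<h<1$. Then $A$ increases, and (\ref{Z}) gives $\dot Z\le-Z$. Equation (\ref{kg}) reads
\begin{equation}
\dot u=-3hu+V_\phi(1-Z).\label{u}
\end{equation}
Thus $\dot u>0$ at $u=0$, while $\dot u<0\le\dot V_\phi$ at $u=V_\phi$. All four conditions therefore persist. By (\ref{u}), $u$ is eventually bounded away from zero, so $F$ reaches $4$ at a finite time $\tau_e$.

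On $[\tau_1,\tau_e]$, equation (\ref{jor}) gives $H>0$ and
\[
\frac{a_{tt}}{aF}=\frac{V-u^2-\mu-\sigma}{3}+\beta(V_\phi-2hu)\ge\frac{63}{512}-\frac1{300}-\frac3{32}>0 .
\]

We now count the e-folds. Since $Z$ and $A^{-2}$ decay exponentially, their integrals over $[\tau_1,\tau_e]$ are $O(1)$. Integrating (\ref{u}) gives $\int V_\phi\,d\tau\le C+3\int u\,d\tau=O(\ln F_1)$. Hence $\int d\tau/F=O(\ln F_1)$. By (\ref{con}), $h=h_\infty+O(F^{-1}+A^{-2})$. Using $Fu=-\dot F/2\beta\le3\beta$, equation (\ref{u}) then gives
\[
\frac{d(Fu)}{d\tau}=3\beta+\frac{3h_\infty}{2\beta}\dot F+O(F^{-1}+A^{-2}+Z).
\]
Integration yields $\tau_e-\tau_1=3h_\infty F_1+O(\ln F_1)$, and so $\int h\,d\tau=V_\infty F_1+O(\ln F_1)$. Passing from $A$ to $a$ adds $\frac12\ln(F_1/4)$. Finally, $3/\Omega=9/(4s)+\frac34=V_\infty F_0+O(1)$. This proves (b).\medskip

{\bf Absence of recollapse and late acceleration.} For large $C_0$ we have $A(\tau_e)\ge e^{F_1/2}$, and at $\tau_e$
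\begin{equation}
3A^{-2}+\mu+\sigma\le\Lambda^2,\qquad \tfrac{27}{64}\le E<\tfrac12 .\label{end}
\end{equation}
As long as $h>0$, the scale $A$ grows, and (\ref{con}) and (\ref{ray}) give
\begin{equation}
\Lambda+E-\Lambda^2\le3h^2\le\Lambda+E,\qquad |\dot h|\le Ch^2.\label{hE}
\end{equation}
So $h$ never vanishes, and $E$ decreases. The bound $v<\frac12$ confines $F$ to $(\frac12,6)$.

The point $(\phi,\dot\phi,\mu,\sigma,1/A)$ thus stays in a compact set, on which $h$ is a smooth positive function. The solution exists for all later $\tau$. By (\ref{E}) and LaSalle's principle, its limit set has $\dot\phi=\mu=\sigma=0$. Invariance of that set forces $V_\phi=0$, that is, $\phi=0$. Hence $E\to0$, and (c) follows from (\ref{jor}).

Over the whole history, $F$ lies between positive constants, so $t$ covers $\mathbb R$. Also $a$ is bounded away from zero. The curvature components $a_{tt}/a$ and $H^2+a^{-2}$ are continuous with finite limits at both ends, so they are bounded. On any geodesic with affine parameter $\lambda$ we have $(dt/d\lambda)^2=P^2/a^2+{\rm const}$, with $P$ constant. This is bounded, and space is compact, so every geodesic is complete. This proves (a).\medskip

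{\bf Oscillations of the scalaron.} Choose $E_*>0$ small, depending only on $\Gamma$, and let $\delta_0^2\le E_*$. Once $E\le E_*$, the quantities $\phi$, $\dot\phi$ and $h$ are $O(\sqrt{E_*})$. Also $\vartheta=1$ and $v=\frac12\phi^2+O(\phi^3)$. Put $\kappa=3h+\Gamma\le\frac32$ and
\[
w^2=\tfrac12\dot\phi^2+v+\tfrac12\kappa\phi\dot\phi,\qquad w\ge0 .
\]
Then $w^2$ is comparable to $\phi^2+\dot\phi^2$, and (\ref{kg2}) gives
\[
\frac{dw^2}{d\tau}=-\kappa w^2+\kappa\big(v-\tfrac12\phi v_\phi\big)+\tfrac32\dot h\phi\dot\phi+\beta\mu\big(\dot\phi+\tfrac12\kappa\phi\big).
\]
The function $w$ is locally Lipschitz, and almost everywhere
\begin{equation}
|\dot w+\tfrac12\kappa w|\le C(\kappa w^2+|\dot h|w+\mu),\qquad \dot w\le-\tfrac13\kappa w+C\mu.\label{w}
\end{equation}
The second inequality follows from the first and (\ref{hE}), since $E_*$ is small.

For $\tau\ge\tau_\delta$ we have $h=O(\delta)$ and $F=1+O(\delta)$. We may therefore prove (d) with $x=A_\delta/A$.\medskip

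{\bf Matter era without particle creation ($\Gamma=0$).} Here (\ref{end}) gives $\mu+\sigma\le C\Lambda^2x^3$. Take all integrals over $[\tau_\delta,\infty)$, and recall that $h\ge c\sqrt\Lambda$. By (\ref{ray}) and the second inequality in (\ref{w}),
\[
\int|\dot h|\,d\tau\le h_\delta+2\int A^{-2}d\tau\le C\delta,\qquad \int hw\,d\tau\le w_\delta+C\int\mu\,d\tau\le C\delta .
\]
The first inequality in (\ref{w}) shows that $\omega=wx^{-3/2}$ obeys
\[
|\dot\omega|\le C(hw+|\dot h|)\,\omega+C\Lambda^2x^{3/2}.
\]
Gronwall's inequality gives $\omega=w_\delta(1+O(\delta))+O(\Lambda^{3/2})=\delta(1+O(\delta))$. Since $E=w^2(1+O(\delta))+O(\Lambda^2)$, equation (\ref{cold}) follows from (\ref{hE}).\medskip

{\bf Radiation and matter eras ($\Gamma>0$).} By (\ref{E}) and (\ref{hE}), the logarithmic derivatives of $E$ and $hE$ are $O(h)$. Choose $E_*$ so that both are at most $\Gamma/6$ in size. From (\ref{w}),
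\[
\frac{d}{d\tau}\frac wE\le-\frac\Gamma6\,\frac wE+C .
\]
Starting at the time when $E=E_*$, we get $w\le CE$. So $\phi$, $\dot\phi$ and $\ddot\phi$ are $O(E)$.

Next differentiate (\ref{kg2}). The function $\zeta=\dot\phi$ satisfies
\[
\ddot\zeta+\Gamma\dot\zeta+\zeta=-3h\dot\zeta-3\dot h\zeta+(1-v_{\phi\phi})\zeta+\beta\dot\mu=O(hE).
\]
The free solutions decay as $e^{-\Gamma\tau/2}$, which is faster than $hE$ can decay. Variation of constants gives the second of the bounds
\begin{equation}
\phi=O(E),\qquad |\dot\phi|+|\ddot\phi|=O(hE).\label{slave}
\end{equation}

It follows that $E=\mu+\sigma+O(E^2)$. For small $\delta_0$ and $\tau\ge\tau_\delta$, equation (\ref{E}) gives $\dot E\le-\frac52hE$, so $E\le\delta^2x^{5/2}$. Therefore
\[
\int_{\tau_\delta}^\infty\dot\phi^2x^{-4}d\tau\le C\delta^5\int_{\tau_\delta}^\infty hx\,d\tau=C\delta^5 .
\]
Integrating (\ref{mu}) and (\ref{sig}) now gives
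\begin{equation}
\mu=x^3\big[\mu_\delta(1+O(\delta^2))+O(\theta\delta^5)\big],\qquad \sigma=x^4\big[\sigma_\delta+O(\delta^5)\big].\label{ms}
\end{equation}

It remains to bound $\mu_\delta$. Put $Q=\Gamma\vartheta\dot\phi^2$. The derivative of $E-\sigma$ is at most $-(1-\theta)Q$, so $\int_{\tau_e}^\infty Q\,d\tau\le1$. Equations (\ref{mu}) and (\ref{sig}) can be written
\[
\frac{d}{d\tau}(\mu\sqrt FA^3)=\theta Q\sqrt FA^3,\qquad \frac{d}{d\tau}(\sigma A^4)=(1-\theta)QA^4 .
\]
Integrate from $\tau_e$, using (\ref{end}), the bounds $\frac12<F<6$ and the growth of $A$. The first equation gives $\mu_\delta\le C(\theta+\Lambda^2)$. Comparing the two gives $\sigma_\delta\le\Lambda^2+C\mu_\delta/\theta$. Since $\mu_\delta+\sigma_\delta=\delta^2(1+O(\delta^2))$ and $\Lambda^2\le\delta^4$, we obtain $\mu_\delta\ge c\,\theta\delta^2$.

The errors in (\ref{ms}) are thus $O(\delta^2)$ relative to $\mu_\delta x^3+\sigma_\delta x^4$. Also $h^2+\dot h=\frac13(V-\dot\phi^2)-\frac16\mu-\frac13\sigma$. Substituting this, (\ref{hE}) and (\ref{slave}) in (\ref{jor}) gives (\ref{hot}) and (\ref{hot2}). The proof of Theorem \ref{main} is complete.\epf

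For $\Gamma=0$ the oscillating scalaron plays the part of the dust. This effect is well known \cite{Tur,Ren}, and (\ref{cold}) makes it uniform in $\Lambda$. It describes the mean expansion, about which $H$ oscillates.

For $\Gamma>0$, choose $\delta$ small, then $\theta\ll\delta^2$, then $\Lambda\ll\theta^4\delta^2$. The radiation era in (\ref{hot}) lasts $\ln(\sigma_\delta/\mu_\delta)$ e-folds, and the matter era lasts $\frac13\ln[\mu_\delta^4/(\sigma_\delta^3\Lambda)]$ e-folds. By the bounds on $\mu_\delta$, both can be made as long as desired. The deceleration parameter is then close to $1$, $\frac12$ and $-1$ in succession.

\section{Tests of the model}

Along the entire evolution $F>\frac12$ and $f_{RR}>0$, which are the usual conditions for the absence of a ghost and of a tachyonic scalaron at high curvature \cite{DFT}. Dust and radiation of positive density obey the null, weak, strong and dominant energy conditions. In the hot era, (\ref{slave}) gives $F-1=O\big((\rho_m+\rho_r)/M^2\big)$.

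A state that lasts for an infinite time must also be tested against inhomogeneous perturbations. The calculation parallels that of \cite{SB} for $p/\rho$ constant.

\begin{proposition}
Suppose that the dust and radiation are tightly coupled and form one barotropic fluid. If $s\le\frac38$ in Theorem \ref{shoot}, then every scalar mode of the static state with harmonic index $n\ge2$ oscillates, and the vector and tensor modes are neutrally stable. This covers all the static states in Theorem \ref{main}.
\end{proposition}

\pf Set $a_0=F_0=1$, and write $\tilde g=-(1+2\Phi)d\tau^2+(1-2\Phi)d\Omega_3^2$. Put $q=n(n+2)-3\ge5$ and $\chi=\delta F$. The fluid has $\rho+p=2$ and $c_s^2=(1-s)/3\ge\frac5{24}$. Write $\delta\rho=2\Delta$, so that $\delta\rho_m=2s\Delta$. The linearized Einstein equations \cite{MFB} and the scalaron equation are
\[
-2q\Phi=2\Delta-3\chi,\qquad 2(\ddot\Phi-\Phi)=2c_s^2\Delta-\chi,\qquad \ddot\chi+(q+3)\chi=\tfrac23s(\Delta-\gamma_0\chi).
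\]
After eliminating $\Delta$, the squared frequencies are the eigenvalues of
\[
\begin{pmatrix}c_s^2q-1& s/2\\ 2sq/3& q+3-\nu\end{pmatrix}.
\]
All four entries are positive, so the eigenvalues are real and distinct, with a positive sum. The determinant divided by $q$ is
\[
\Big(c_s^2-\frac1q\Big)(q+3-\nu)-\frac{s^2}3\ge\frac1{120}\cdot\frac{63}8-\frac3{64}>0 .
\]
So both eigenvalues are positive. The scalaron does not enter the vector and tensor equations. These are the equations of an Einstein static universe with a perfect fluid in general relativity, whose vector and tensor modes are neutrally stable \cite{BEMT}.\epf

\section{Short discussion}

One quadratic Lagrangian, with dust and radiation as its only sources, carries the universe from a static past through inflation and a matter-like era to de Sitter space. Adding the usual decay term gives a hot era as well. The phases belong to a single smooth and geodesically complete solution. By Proposition \ref{rigid}, the closed homogeneous geometry used here is the only member of the family (\ref{met}) which allows this with ordinary matter and $\inf F>0$.

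Theorem \ref{shoot} involves $f$ only at high curvature. Its hypotheses hold for large $R_0$ whenever $f$ differs from (\ref{f}) by terms that decay exponentially together with their derivatives. It therefore also supplies a static past for the model of \cite{ABS}, which has $f(0)=0$. We have not proved the later evolution for that model; in (\ref{f}) the late acceleration comes from the constant term.

Three further limitations remain. First, the solutions lie on an unstable manifold, so they are finely tuned, as in \cite{EM,EMT}. Second, the stability result is linear, concerns the static state only, and needs tight coupling, without which the dust would be subject to the Jeans instability. Third, the decay term is not derived from quantum field theory. The results for $\Gamma=0$ do not depend on it.

\end{document}
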